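\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\SC}{\mathcal C}
\newcommand{\SE}{\mathcal E}
\newcommand{\SF}{\mathcal F}
\newcommand{\Ctem}{\SC_{tem}^+}
\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title{A short construction of travelling wave solutions to the KPP equation
with branching noise from compactly supported initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Start the KPP equation with branching noise from a compactly supported
function, condition on survival, and view the solution from the right end of
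its support. Kliem proved that the time averages of the resulting laws are
tight and that each limit point gives a travelling wave. We give a short proof
of this theorem. It rests on one inequality, a consequence of self duality:
the distribution function of the wavefront is Lipschitz in the initial
condition. This inequality bounds the advance of the front and also justifies
the passage to the limit. A short proof of the recurrence of the support
follows.
\end{abstract}

\noindent
{\bf MSC subject classification.} Primary 60H15; Secondary 35R60.

\section{Introduction}

\subsection{Motivation}

Let $\theta>0$ and let $W$ be space-time white noise. The equation
\begin{equation}\label{equ:SPDE}
  \partial_t u=\partial_{xx}u+\theta u-u^2+u^{1/2}\,dW,
  \qquad t>0,\ x\in\RR,\qquad u\ge 0,
\end{equation}
describes a population whose members diffuse, branch and compete locally.
Mueller and Tribe derived it from long range contact processes \cite{MT1995}
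and showed that it has a phase transition \cite{MT1994}: a compactly supported
population can survive forever if $\theta$ exceeds a critical value
$\theta_c$, and dies out if $\theta<\theta_c$.

Write $u_t=u(t,\cdot)$ and let $R_0(t)=\sup\{x:u_t(x)>0\}$ be the
\textit{right wavefront marker}. A solution is a \textit{travelling wave} if
\begin{align}
  &\text{almost surely, } R_0(t)\in\RR \text{ for all } t\ge0, \label{equ:tw-i}\\
  &\text{the process } \big(u_t(\cdot+R_0(t))\big)_{t\ge0}
   \text{ is stationary.} \label{equ:tw-ii}
\end{align}
For $\theta>\theta_c$, Tribe \cite{T1996} obtained such solutions by time
averaging, starting from Heaviside-type data and centring at the smoother
marker $\ln\int e^xu_t(x)\,dx$. Kliem \cite{K2017} showed that one may start
from any non-zero compactly supported function and centre at $R_0$ itself.
In \cite{K2019} she applied the same method to further initial conditions and
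found waves with a positive deterministic speed.

The averaging argument meets two obstacles. First, the front might retreat so
far that compactness is lost. Second, $R_0$ is a discontinuous function of the
profile, so centring need not commute with weak limits. We show that one
estimate, Lemma~\ref{LEM:lipschitz} below, is enough to deal with both.

\subsection{Notation and background}

Let $\Ctem$ be the Polish space of continuous $f:\RR\to[0,\infty)$ for which
the norms $\|f\|_\lambda=\sup_x|f(x)|e^{-\lambda|x|}$, $\lambda>0$, are
finite, with the topology that these norms generate. Its compactly supported
elements form the set $\SC_c^+$. The shift $(f,y)\mapsto f(\cdot+y)$ is
continuous on $\Ctem\times\RR$. We write $\langle f,g\rangle=\int fg\,dx$, and
$\Rightarrow$ stands for weak convergence. Put
\[
  R_0(f)=\sup\{x:f(x)>0\},\qquad L_0(f)=\inf\{x:f(x)>0\},\qquad
  Sf=f(\cdot+R_0(f)),
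\]
with $\sup\emptyset=-\infty$, $\inf\emptyset=\infty$, and $Sf=0$ if $R_0(f)$
is infinite. The sets $\{R_0>x\}$ are open. Hence $R_0$ is lower
semicontinuous, $S$ is Borel, and
\[
  \SE=\{f\in\Ctem:R_0(f)\le0\}
\]
is closed. Abbreviate $R_0(t)=R_0(u_t)$ and $L_0(t)=L_0(u_t)$, and let
$\tau=\inf\{t\ge 0:u_t\equiv0\}$.

Solutions to \eqref{equ:SPDE} are continuous $\Ctem$-valued processes, adapted
to a filtration $(\SF_t)$, that satisfy the equation when tested against
smooth compactly supported functions. We use the following facts about them.
All predate \cite{K2017} and are used there as well.

\begin{theorem}[\cite{T1996,HT2004,MT1994}]\label{THM:background}\hfill
\begin{enumerate}[a)]
\item {\rm(Well-posedness, \cite[Theorem~2.2]{T1996}.)} For each $f\in\Ctem$
there is a solution with $u_0=f$, and its law $\PP_f$ is unique. The family
$(\PP_f)$ is strong Markov and weakly continuous in $f$.
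\item {\rm(Compact support property, \cite[Lemma~2.1]{T1996}.)} If
$R_0(f)<\infty$, then $\PP_f$-almost surely $\sup_{s\le t}R_0(s)<\infty$ for
all $t$.
\item {\rm(Increments, \cite[Lemma~3.4]{T1996}.)} For all $f\in\Ctem$ and
$|x-x'|\le1$,
\[
  \EE_f\big[|u_1(x)-u_1(x')|^6\big]\le C(\theta)|x-x'|^2 .
\]
\item {\rm(Self duality, \cite[Section~1.2]{HT2004}.)} For $f\in\Ctem$,
$\phi\in\SC_c^+$ and $t\ge0$,
\[
  \EE_f\big[e^{-2\langle u_t,\phi\rangle}\big]
  =\EE_\phi\big[e^{-2\langle f,u_t\rangle}\big].
\]
\item {\rm(Survival, \cite[Theorem~1]{MT1994}.)} If $\theta>\theta_c$ and
$f\in\SC_c^+\setminus\{0\}$, then $\PP_f(\tau=\infty)>0$.
\item {\rm(Monotonicity, \cite[Section~2]{HT2004}; needed only in
Section~\ref{SEC:recurrence}.)} Solutions with ordered initial conditions can
be coupled so that they remain ordered at all times.
\end{enumerate}
\end{theorem}

Set $\PP_\nu=\int\PP_f\,\nu(df)$. By a), the zero function is absorbing and
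the dynamics commute with translations and reflections. By b) and its mirror
image, a solution started in $\SC_c^+$ is supported in a compact set on each
bounded time interval. For such a solution, stopping and a spatial cut-off
extend the weak formulation to every smooth $\phi$ on $[0,t]\times\RR$:
\begin{equation}\label{equ:local-mart}
  \langle u_s,\phi_s\rangle-\int_0^s\big\langle u_r,\,
  \partial_r\phi_r+\partial_{xx}\phi_r+(\theta-u_r)\phi_r\big\rangle\,dr,
  \quad s\le t,
\end{equation}
is a continuous local martingale.

\subsection{Main results}

Throughout, fix $\theta>\theta_c$ and $g_0\in\SC_c^+\setminus\{0\}$. Write
\[
  p=\PP_{g_0}(\tau=\infty)>0,\qquad \PP^*=\PP_{g_0}(\,\cdot\mid\tau=\infty),
\]
and let $\EE^*$ be the corresponding expectation.

\begin{definition}\label{DEF:nu}
For $T\in\NN$ and Borel sets $A\subset\Ctem$, let
\[
  \nu_T(A)=\frac1T\int_0^T\PP^*(Su_s\in A)\,ds .
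\]
\end{definition}

The next three statements are Theorem~1.6, Proposition~1.7 and a slightly
stronger form of Theorem~1.9 of \cite{K2017}. (We follow the numbering of the
arXiv version.)

\begin{theorem}\label{THM:wave}
The sequence $(\nu_T)_{T\in\NN}$ is tight. If $\nu$ is any of its
subsequential limits, then $\PP_\nu$ is the law of a travelling wave solution
to \eqref{equ:SPDE}.
\end{theorem}

\begin{proposition}\label{PRO:front}
Each such $\nu$ satisfies $\nu(\{f:R_0(f)=0\})=1$ and $\PP_\nu(\tau=\infty)=1$.
\end{proposition}

\begin{theorem}\label{THM:recurrence}
Let $B\subset\RR$ be open and non-empty. Then $\PP^*$-almost surely there are
arbitrarily large times $t$ with $\langle u_t,\1_B\rangle>0$.
\end{theorem}

\subsubsection{Comparison with the construction in \cite{K2017}}

The proof in \cite{K2017} first builds upper measures through infinite
sequences of couplings. It then bounds the advance of the front by cutting the
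solution into countably many pieces and estimating each by superprocess
methods. Finally it shows that there is mass close to the front, and uses this
to approximate $R_0$ by a family of continuous markers.

None of these steps is needed here, and the proof of Theorem~\ref{THM:wave}
uses no coupling. Lemma~\ref{LEM:lipschitz} compares the laws of $R_0(t)$
under two initial conditions. Taking one of them to be zero bounds the advance
of the front by a single convolution. Taking them close to each other shows
that the \textit{law} of $R_0(t)$ is continuous in the initial condition.
Because $R_0$ is lower semicontinuous, this is enough to centre the limit.

Several ingredients are borrowed. The averaging scheme is that of Krylov and
Bogoliubov, used for this equation in \cite{T1996} and for the edge of
oriented percolation by Durrett \cite{D1984}. The telescoping argument in
Lemma~\ref{LEM:average} comes from \cite[Lemma~3.6]{T1996} and
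\cite[Lemmas~4.8 and~4.9]{K2017}. Duality with functions that increase to
infinity on a half-line appears in \cite[Remark~2.8]{K2017}, and the splitting
of time at $t/2$ in \cite[Proposition~4.5]{K2017}. Self-similar barriers are
classical for the heat equation with absorption \cite{BPT1986,MV1999}, and the
proof of Lemma~\ref{LEM:centre} adapts that of Scheff\'e's lemma. The strategy
for recurrence, repeated trials from a symmetric profile, is that of
\cite[Section~6]{K2017}. What appears to be new is Lemma~\ref{LEM:lipschitz}
and the two uses made of it.

\subsection{Outline}

Section~\ref{SEC:duality} contains the Lipschitz estimate. In
Section~\ref{SEC:marker} it is used to control the movement of the front.
Theorem~\ref{THM:wave} and Proposition~\ref{PRO:front} are proved in
Section~\ref{SEC:construction}. Section~\ref{SEC:recurrence}, on which nothing
else depends, treats recurrence.

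\section{Self duality and an upper barrier}\label{SEC:duality}

For $t>0$ and $x\in\RR$ define
\begin{equation}\label{equ:barrier}
  w_t(x)=\frac{13\,e^{\theta t}}{t}\,h\Big(\frac{x}{\sqrt t}\Big),
  \qquad h(y)=\frac1{1+e^y}.
\end{equation}

\begin{lemma}\label{LEM:mean}
If $f\in\SC_c^+$ and $R_0(f)\le0$, then $\EE_f[u_t(x)]\le w_t(x)$ for all
$t>0$ and $x\in\RR$. In particular, by translation,
\begin{equation}\label{equ:uniform-mean}
  \EE_f[u_1(x)]\le13\,e^\theta
  \qquad\text{for all } f\in\SC_c^+,\ x\in\RR .
\end{equation}
\end{lemma}

\begin{proof}
We have $h'=-h(1-h)$, $h''\le h$ and $(1-h)/h=e^y$. With $y=x/\sqrt t$ and
$h=h(y)$, it follows that
\[
  \partial_tw-\partial_{xx}w-\theta w+w^2
  \ge\frac wt\Big(-2+\frac y2(1-h)+13h\Big)
  =\frac{wh}t\Big(11+\Big(\frac y2-2\Big)e^y\Big)\ge0,
\]
since the minimum of $(y/2-2)e^y$ is $-e^3/2>-11$. So $w$ is a supersolution
of the noiseless equation.

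Put $v_s=w_{\epsilon+s}$. As $w_\epsilon\ge13/(2\epsilon)$ on $(-\infty,0]$,
we have $f\le v_0$ for all small $\epsilon>0$. Given a smooth
$\psi\in\SC_c^+$, solve the linear backward equation
\[
  \partial_s\phi+\partial_{xx}\phi+(\theta-2v)\phi=0
  \ \text{ on }[0,t]\times\RR,\qquad \phi_t=\psi .
\]
The function $v$ and its derivatives are bounded there. Hence $\phi$ is smooth
and non-negative, and $\phi$ and its derivatives decay rapidly in $x$,
uniformly in $s$. By \eqref{equ:local-mart}, the drift of
$\langle u_s,\phi_s\rangle$ is
\[
  \langle2v_su_s-u_s^2,\phi_s\rangle\le\langle v_s^2,\phi_s\rangle .
\]
On the other hand, the supersolution property and integration by parts give
$\frac d{ds}\langle v_s,\phi_s\rangle\ge\langle v_s^2,\phi_s\rangle$. Thus
$\langle u_s-v_s,\phi_s\rangle$ is a local supermartingale. It is bounded
below and starts from a non-positive value, so
$\EE_f[\langle u_t,\psi\rangle]\le\langle w_{\epsilon+t},\psi\rangle$. Let
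$\epsilon\downarrow0$, then let $\psi$ run through an approximate identity at
$x$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}[Lipschitz estimate]\label{LEM:lipschitz}
For $f,g\in\Ctem$, $t>0$ and $x\in\RR$,
\begin{equation}\label{equ:lipschitz}
  \big|\PP_f(R_0(t)\le x)-\PP_g(R_0(t)\le x)\big|
  \le2\int|f(y)-g(y)|\,w_t(x-y)\,dy .
\end{equation}
In particular, $f\mapsto\PP_f(R_0(t)\le x)$ is continuous on $\SE$.
\end{lemma}

\begin{proof}
Choose $\phi_n\in\SC_c^+$ vanishing on $(-\infty,x]$ and increasing to
infinity on $(x,\infty)$. Then $e^{-2\langle u_t,\phi_n\rangle}$ decreases to
$\1_{\{R_0(t)\le x\}}$, and self duality gives
\[
  \PP_f(R_0(t)\le x)
  =\lim_{n\to\infty}\EE_{\phi_n}\big[e^{-2\langle f,u_t\rangle}\big].
\]
The same holds for $g$. Moreover,
\[
  \EE_{\phi_n}\big[\big|e^{-2\langle f,u_t\rangle}
   -e^{-2\langle g,u_t\rangle}\big|\big]
  \le2\int|f(y)-g(y)|\,\EE_{\phi_n}[u_t(y)]\,dy ,
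\]
and $\EE_{\phi_n}[u_t(y)]\le w_t(x-y)$ by Lemma~\ref{LEM:mean}, reflected and
translated. This proves \eqref{equ:lipschitz}. For $f,g\in\SE$ its right hand
side is at most
$2\|f-g\|_\lambda\int_{-\infty}^0e^{\lambda|y|}w_t(x-y)\,dy$, and this
integral is finite when $\lambda<t^{-1/2}$.
\end{proof}

\section{Estimates on the wavefront marker}\label{SEC:marker}

We first bound the advance of the front, uniformly in the initial condition.

\begin{lemma}\label{LEM:advance}
There is an absolute constant $C$ such that, for all
$f\in\SC_c^+\setminus\{0\}$ and $t>0$,
\[
  \EE_f\big[(R_0(t)-R_0(f))^+\big]\le c(t):=Ce^{\theta t}/t .
\]
By reflection, the same bound holds for $(L_0(f)-L_0(t))^+$.
\end{lemma}

\begin{proof}
Assume $R_0(f)=0$ and put $s=t/2$. Apply the Markov property at time $s$, then
\eqref{equ:lipschitz} with $g=0$, and then Lemma~\ref{LEM:mean}:
\[
  \PP_f(R_0(t)>x)\le2\,\EE_f\Big[\int u_s(y)w_s(x-y)\,dy\Big]
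  \le2\int w_s(y)w_s(x-y)\,dy .
\]
Integrating over $x>0$ and rescaling, we obtain
\[
  \EE_f[R_0(t)^+]
  \le\frac{2\cdot13^2e^{\theta t}}{s}\iint_{y+z>0}h(y)h(z)\,dy\,dz .
\]
The double integral is at most $\big(\int e^{y/2}h(y)\,dy\big)^2<\infty$.
\end{proof}

The width of the support cannot become negative. So, on average, the front
cannot retreat by more than the two ends advance. This is the idea behind
part~b) of the next lemma.

\begin{lemma}\label{LEM:average}
For every $t>0$,
\begin{enumerate}[a)]
\item $\displaystyle\lim_{T\to\infty}\,\sup_A
  \big|\PP_{\nu_T}(Su_t\in A)-\nu_T(A)\big|=0$, where $A$ ranges over the
  Borel subsets of $\Ctem$;
\item $\displaystyle\limsup_{T\to\infty}\PP_{\nu_T}(|R_0(t)|\ge a)
  \le\frac{3c(t)}{pa}$ for all $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u^{[s]}=(u_{s+r}(\cdot+R_0(s)))_{r\ge0}$ be the future of the solution,
seen from the front at time $s$. For a Borel set $\Gamma$ of paths, compare
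\begin{align*}
  \Pi_T(\Gamma)&:=\frac1{pT}\int_0^T
   \EE_{g_0}\big[\1_{\{\tau=\infty\}}\1_\Gamma(u^{[s]})\big]\,ds,\\
  \PP_{\nu_T}(\Gamma)&\phantom{:}=\frac1{pT}\int_0^T
   \EE_{g_0}\big[\1_{\{\tau=\infty\}}\PP_{Su_s}(\Gamma)\big]\,ds .
\end{align*}
If $\{\tau=\infty\}$ is replaced by $\{\tau>s\}$, the two expressions become
equal, by the Markov property. The replacement increases each of them by at
most $(pT)^{-1}\int_0^T\PP_{g_0}(s<\tau<\infty)\,ds$, which tends to zero. It
therefore suffices to prove a) and b) with $\Pi_T$ in place of $\PP_{\nu_T}$.

a) We have $\Pi_T(Su_t\in A)=T^{-1}\int_t^{T+t}\PP^*(Su_s\in A)\,ds$, which
differs from $\nu_T(A)$ by at most $t/T$.

b) Under $\PP^*$ the quantities
\[
  Z_s=R_0(s)-L_0(s)\ge0,\quad D_s=R_0(s+t)-R_0(s),\quad
  D_s'=L_0(s)-L_0(s+t)
\]
are finite, and $Z_{s+t}-Z_s=D_s+D_s'$. Hence
\begin{equation}\label{equ:width}
  |D_s|=2D_s^+-D_s\le2D_s^++(D_s')^++Z_s-Z_{s+t}.
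\end{equation}
Since $\{\tau=\infty\}\subset\{\tau>s\}$, Lemma~\ref{LEM:advance} and the
Markov property bound both $\EE^*[D_s^+]$ and $\EE^*[(D_s')^+]$ by $c(t)/p$.
Lemma~\ref{LEM:advance} also gives $\EE^*[Z_s]\le Z_0+2c(s)/p$, which is
locally bounded in $s>0$. Take expectations in \eqref{equ:width} and
integrate. The last two terms telescope, so that
\[
  \int_1^T\EE^*[|D_s|]\,ds\le\frac{3c(t)}p\,T+\int_1^{1+t}\EE^*[Z_s]\,ds .
\]
The claim follows because, by Markov's inequality,
\[
  \Pi_T(|R_0(t)|\ge a)=\frac1T\int_0^T\PP^*(|D_s|\ge a)\,ds
  \le\frac1T+\frac1{aT}\int_1^T\EE^*[|D_s|]\,ds .\qedhere
\]
\end{proof}

\section{Construction of travelling wave solutions: Proof of
Theorem~\ref{THM:wave} and Proposition~\ref{PRO:front}}
\label{SEC:construction}

\begin{lemma}\label{LEM:tight}
The sequence $(\nu_T)_{T\in\NN}$ is tight.
\end{lemma}

\begin{proof}
By Kolmogorov's criterion (see \cite[(2) and below]{T1996}), a family of
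$\Ctem$-valued random variables $X$ is tight if
$\EE[\langle X,e^{-|\cdot|}\rangle]\le C$ and
$\EE[|X(x)-X(x')|^6]\le C|x-x'|^2$ for $|x-x'|\le1$, with a common constant
$C$. Let $\epsilon>0$. By \eqref{equ:uniform-mean} and
Theorem~\ref{THM:background}c), there is thus a compact $K\subset\Ctem$ with
$\PP_f(u_1\in K)\ge1-\epsilon$ for all $f\in\SC_c^+$.

Choose $a>3c(1)/(p\epsilon)$. The set
$K_a=\{f(\cdot+y):f\in K,\ |y|\le a\}$ is compact. As $\nu_T$ is carried by
$\SC_c^+$, Lemma~\ref{LEM:average} with $t=1$ gives
\[
  \liminf_{T\to\infty}\nu_T(K_a)
  \ge\liminf_{T\to\infty}\PP_{\nu_T}\big(u_1\in K,\ |R_0(1)|<a\big)
  \ge1-2\epsilon .
\]
So $\nu_T(K_a)\ge1-3\epsilon$ for all but finitely many $T$. Enlarging $K_a$
takes care of the rest, since $\Ctem$ is Polish.
\end{proof}

The following observation replaces continuity of $S$.

\begin{lemma}\label{LEM:centre}
Let $X_n\Rightarrow X$ in $\Ctem$, with $R_0(X)$ finite almost surely. If
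$\PP(R_0(X_n)\le x)\to\PP(R_0(X)\le x)$ for all $x\in\RR$, then
$SX_n\Rightarrow SX$.
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem we may assume that $X_n\to X$ almost
surely. Put $\rho_n=\arctan R_0(X_n)$ and $\rho=\arctan R_0(X)$, with values
in $[-\pi/2,\pi/2]$. The hypothesis gives $\rho_n\Rightarrow\rho$, so
$\EE[\rho_n]\to\EE[\rho]$. Lower semicontinuity of $R_0$ gives
$(\rho-\rho_n)^+\to0$ almost surely. By bounded convergence,
\[
  \EE[|\rho_n-\rho|]=2\,\EE[(\rho-\rho_n)^+]+\EE[\rho_n-\rho]\to0 .
\]
Hence $R_0(X_n)\to R_0(X)$ in probability. The limit is finite and the shift
is jointly continuous, so $SX_n\to SX$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:wave} and Proposition~\ref{PRO:front}]
Tightness is Lemma~\ref{LEM:tight}. Let $\nu_{T_n}\Rightarrow\nu$ with
$T_n\to\infty$, and fix $t>0$. Theorem~\ref{THM:background}a) yields
$\PP_{\nu_{T_n}}\Rightarrow\PP_\nu$. The closed set $\SE$ carries each
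$\nu_{T_n}$, and hence $\nu$. So Lemma~\ref{LEM:lipschitz} gives
\begin{equation}\label{equ:front-converges}
  \PP_{\nu_{T_n}}(R_0(t)\le x)\to\PP_\nu(R_0(t)\le x)
  \qquad\text{for all }x\in\RR .
\end{equation}
Together with Lemma~\ref{LEM:average}b), this shows that
$\PP_\nu(|R_0(t)|>a)\le3c(t)/(pa)$ for all $a>0$. Thus $R_0(t)$ is finite
$\PP_\nu$-almost surely. As $t$ is arbitrary and zero is absorbing,
$\PP_\nu(\tau=\infty)=1$. The compact support property now yields
\eqref{equ:tw-i}.

By \eqref{equ:front-converges} and Lemma~\ref{LEM:centre}, the law of $Su_t$
under $\PP_{\nu_{T_n}}$ converges to its law under $\PP_\nu$. By
Lemma~\ref{LEM:average}a), it also converges to $\nu$. Therefore
\begin{equation}\label{equ:invariant}
  \PP_\nu(Su_t\in\cdot\,)=\nu\qquad\text{for all }t>0 .
\end{equation}
Since $R_0(Su_t)=0$ almost surely, $\nu(\{f:R_0(f)=0\})=1$, which completes
the proof of Proposition~\ref{PRO:front}. Finally, by \eqref{equ:invariant},
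the Markov property and translation invariance, the path
$(u_{t+r}(\cdot+R_0(t)))_{r\ge0}$ has law $\PP_\nu$ under $\PP_\nu$. Applying
$S$ at each time $r$ shows that $(Su_{t+r})_{r\ge0}$ and $(Su_r)_{r\ge0}$ have
the same law. This is \eqref{equ:tw-ii}.
\end{proof}

\section{Recurrence}\label{SEC:recurrence}

It suffices to treat an interval $B=(\alpha,\beta)$. Put
\[
  \sigma=\inf\{t\ge0:\langle u_t,\1_B\rangle>0\},\qquad
  H(f)=\PP_f(\sigma<\infty).
\]

\begin{lemma}\label{LEM:hit}
Let $\psi(x)=(r-|x|)^+$ for some $r>0$. Then
$H(\psi(\cdot-y))\ge\frac12\PP_\psi(\tau=\infty)$ for all $y\in\RR$.
\end{lemma}

\begin{proof}
We first show that a surviving solution leaves every bounded set. Take
$\phi_n\in\SC_c^+$ increasing to infinity on $\RR$. For $f\in\SC_c^+$, self
duality, Jensen's inequality and \eqref{equ:uniform-mean} give
\[
  \PP_f(\tau\le1)
  =\lim_{n\to\infty}\EE_{\phi_n}\big[e^{-2\langle f,u_1\rangle}\big]
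  \ge\exp\big(-26e^\theta\langle f,1\rangle\big).
\]
By L\'evy's $0$--$1$ law, $\PP_\psi(\tau<\infty\mid\SF_n)\to0$ on
$\{\tau=\infty\}$, so $\langle u_n,1\rangle\to\infty$ there. However,
\eqref{equ:uniform-mean} and the Markov property give
$\EE_\psi[u_n(x)]\le13e^\theta$ for all $n\ge1$. By Fatou's lemma,
$\liminf_n\langle u_n,\1_{[-N,N]}\rangle<\infty$ almost surely for every $N$.
Hence on survival $\inf_tL_0(t)=-\infty$ or $\sup_tR_0(t)=\infty$, and by
symmetry
\begin{equation}\label{equ:half}
  \PP_\psi\big(\textstyle\inf_tL_0(t)=-\infty\big)
  \ge\frac12\PP_\psi(\tau=\infty).
\end{equation}

Next we show that the solution cannot jump over $B$. If $(y-r,y+r)$ meets $B$
there is nothing to prove, so by reflection we may assume $y-r\ge\beta$. Start
the solution from $\psi(\cdot-y)$, and let $\chi\ge0$ be smooth, equal to $1$
on $(-\infty,\alpha]$ and to $0$ on $[\beta,\infty)$. For $s<\sigma$ we have
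$\langle u_s,\chi''\rangle=0$. By \eqref{equ:local-mart},
$e^{-\theta(t\wedge\sigma)}\langle u_{t\wedge\sigma},\chi\rangle$ is therefore
a non-negative local supermartingale. It starts at zero, so it vanishes
identically. Thus $\inf_tL_0(t)\ge\alpha$ on $\{\sigma=\infty\}$, and the
claim follows from \eqref{equ:half} by translation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:recurrence}]
For $k\in\NN$, let $G_k$ be the set of $f\in\Ctem$ that exceed $1/k$ on some
closed interval of length $2/k$. These sets are open and translation
invariant, and they increase to $\Ctem\setminus\{0\}$. Each $f\in G_k$
dominates a translate of $(1/k-|\cdot|)^+$. By Lemma~\ref{LEM:hit} and
Theorem~\ref{THM:background}e) and f), we have $H\ge\delta_k$ on $G_k$ for
some $\delta_k>0$.

Let $A_k$ be the event that $u_s\in G_k$ for an unbounded set of times $s$,
and let $\nu$ be a subsequential limit of $(\nu_T)$. Off $A_k$, the time
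average of $\1_{G_k}(u_s)$ tends to zero. Since $G_k$ is open,
\[
  \PP^*(A_k)\ge\limsup_{T\to\infty}
  \EE^*\Big[\frac1T\int_0^T\1_{G_k}(u_s)\,ds\Big]
  =\limsup_{T\to\infty}\nu_T(G_k)\ge\nu(G_k).
\]
By Proposition~\ref{PRO:front}, $\nu(G_k)\uparrow1$, and so
$\PP^*(\bigcup_kA_k)=1$.

For $m\in\NN$, let $C_m$ be the event that $\langle u_t,\1_B\rangle>0$ for
some $t\ge m$. Almost surely, $\PP_{g_0}(C_m\mid\SF_s)\ge H(u_s)$ for all
rational $s\ge m$. On $A_k$ the right hand side is at least $\delta_k$ for
arbitrarily large rational $s$, because $G_k$ is open and $u$ is continuous.
By L\'evy's $0$--$1$ law the left hand side converges to $\1_{C_m}$. Hence
$A_k\subset C_m$ up to a null set, and $\PP^*(C_m)=1$ for every $m$.
\end{proof}

\end{document}
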